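\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\bf Every Steiner Quadruple System Is Nearly Minimum Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chromatic index of a Steiner system is the least number of partial parallel classes into which its blocks can be partitioned. For an $\mathrm S(t,k,v)$ with $b$ blocks it is at least $b/\lfloor v/k\rfloor$. Specially constructed systems attain this bound, but for arbitrary systems with $t\ge3$ the known upper bounds have relative error about $v^{-1/2}$ or more. We prove that, for each $t\ge3$, \emph{every} $\mathrm S(t,t+1,v)$ has chromatic index at most
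$$\frac{b}{\lfloor (v-3)/(t+1)\rfloor}+O(v^{t-2-\varepsilon}),\qquad \varepsilon=\varepsilon(t)>0 .$$
The relative error is $O(1/v)$, as in the conjecture of Meszka, Nedela and Rosa for triple systems. When $v\not\equiv0,1,2\pmod{t+1}$, the first two terms of the chromatic index are thereby determined, and they do not depend on the system. As an application, every Steiner quadruple system of order $v$ has chromatic index $v^2/6+O(v)$, within $2v/3+o(v)$ of the minimum.
\end{abstract}

\section{Introduction and preliminaries}

A \emph{Steiner system} $\mathrm S(t,k,v)$ is a pair $\cD=(X,\cB)$, where $X$ is a set of $v$ points and $\cB$ is a family of $k$-subsets (\emph{blocks}) covering each $t$-subset exactly once. We write $\mathrm{STS}(v)$ for $\mathrm S(2,3,v)$ and $\mathrm{SQS}(v)$ for $\mathrm S(3,4,v)$. Hanani \cite{Han} showed that an $\mathrm{SQS}(v)$ exists for all $v\equiv2,4\pmod6$. Keevash \cite{Kee} showed that for fixed $t,k$ the divisibility conditions are sufficient when $v$ is large. The blocks through a point, with that point deleted, form a \emph{derived design} $\mathrm S(t-1,k-1,v-1)$.

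A \emph{partial parallel class} (PPC) is a set of disjoint blocks, and a \emph{coloring} is a partition of $\cB$ into PPCs. The \emph{chromatic index} $\chi'(\cD)$ is the least number of classes in a coloring. If $b=|\cB|$ and $D=kb/v$ is the number of blocks through a point, then
\begin{equation}\label{lower}
\chi'(\cD)\ \ge\ \frac{b}{\lfloor v/k\rfloor}\ \ge\ D .
\end{equation}
Tan and Zhou \cite{TZ} write $\chi'_{t,k}(v)$ for the minimum of $\chi'(\cD)$ over all $\mathrm S(t,k,v)$s, and call a triple system attaining it \emph{minimum colorable}. Motivated by diameter perfect codes, they construct two infinite families of quadruple systems whose derived designs are all minimum colorable. Quadruple systems with $\chi'=D$ are known for all $v\equiv4,8\pmod{12}$ \cite{Har,JZ}, and a random system of such an order has $\chi'=D$ with probability tending to $1$ \cite{Rand}. These results concern chosen or typical designs. Here we ask how far an \emph{arbitrary} design can be from minimum colorable.

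Meszka, Nedela and Rosa \cite{MNR} conjectured that every $\mathrm{STS}(v)$ with $v>7$ can be colored with at most two colors more than (\ref{lower}) requires. This is a relative error of $O(1/v)$. Kelly conjectured the same relative error for transversal designs of every strength (see \cite[Section 1.5.3]{GK}). The general upper bounds come from the R\"odl nibble. Pippenger and Spencer \cite{PS} proved $\chi'(\cD)=(1+o(1))D$, and the error term was reduced by Molloy and Reed \cite{MR} and by Kang, K\"uhn, Methuku and Osthus. Below, the \emph{degree} and \emph{codegree} of a family of sets are the largest numbers of its members through one point and through two points.

\begin{Theorem}[{\cite[Corollary 1.6]{KKMO}}]\label{KKMO}
Let $k\ge3$, $0<\kappa,\mu<1$ and $0<\zeta<\frac{k-2}{k(k^3+k^2-2k+2)}$, and let $v$ be sufficiently large. A $k$-uniform hypergraph on $v$ vertices with degree at most $\Delta$ and codegree at most $C$, where $\Delta\ge\exp(\log^\mu v)$ and $C\le\Delta^{1-\kappa}$, has chromatic index at most $\Delta+\Delta(\Delta/C)^{-1/k-\zeta}$.
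\end{Theorem}

For $t\ge3$ the best bounds we know of are those of Gould and Kelly \cite{GK}. Their relative error is limited by the square root of the ratio of codegree to degree, which has order $v^{-1/2}$. For an $\mathrm{SQS}(v)$ this leaves an additive error of about $v^{3/2}$. Our main result, Theorem \ref{main}, is that every $\mathrm S(t,k,v)$ with $t\ge3$ and $k=t+1$ satisfies
\begin{equation}\label{upper}
\chi'(\cD)\ \le\ \frac{b}{\lfloor (v-3)/k\rfloor}+O(v^{t-2-\varepsilon}).
\end{equation}
No assumption is made on the structure of $\cD$.

To prove (\ref{upper}) we must make almost all of the $\Theta(v^{t-1})$ color classes cover all but a bounded number of points. For a single class in a triple system this is Brouwer's problem \cite{Bro}, solved for large $v$ by Montgomery \cite{Mon2}. We borrow two ideas from that work: distributive absorption, and the use of further blocks to ``add up'' uncovered points. The coloring in stages of decreasing density and the reweighting in Lemma \ref{weights} follow iterative absorption and regularity boosting \cite{GKLO}. The main new difficulty is that the additions must be carried out for all colors, with distinct blocks, even when only a very sparse part of the design remains uncolored.

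We use the following two results.

\begin{Theorem}[{\cite[Theorem 1.2]{EGJ}}, for $0$--$1$ weights]\label{EGJ}
Let $s\ge2$, $0<\kappa<1$ and $\kappa'=\kappa/(50s^2)$, and let $\Delta$ be sufficiently large. Let $H$ be an $s$-uniform hypergraph with degree at most $\Delta$, codegree at most $\Delta^{1-\kappa}$ and at most $\exp(\Delta^{\kappa'^2})$ edges. Given at most $\exp(\Delta^{\kappa'^2})$ sets $E$ of edges, each of size at least $\Delta^{1+\kappa}$, there is a matching $M$ in $H$ with $|M\cap E|=(1\pm\Delta^{-\kappa'})|E|/\Delta$ for all of them.
\end{Theorem}

\begin{Lemma}[{\cite{Mon1}, see \cite[Lemma 2.1]{Mon2}}]\label{template}
For large $n$ there is a bipartite graph of maximum degree at most $100$ with classes $V_1$ and $V_2\cup V_3$, where $|V_1|=3n$ and $|V_2|=|V_3|=2n$, in which $V_1$ has a perfect matching to $V_2\cup V_3'$ for every $n$-subset $V_3'$ of $V_3$.
\end{Lemma}

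An event holds \emph{whp} if it fails with probability smaller than every fixed power of $1/v$. Polynomially many such events therefore hold together whp. We use Chernoff's bound freely. Its upper tail also applies to $0$--$1$ variables whose conditional expectations, given the earlier ones, are bounded by fixed numbers. We also use Janson's inequality \cite[Theorem 2.14]{JLR}: if $Z$ counts the members of a set family that lie in a binomial random subset, then $\Pr(Z\le\mathbb EZ/2)\le\exp(-(\mathbb EZ)^2/8\overline\Delta)$. Here $\overline\Delta$ is the expected number of ordered pairs of intersecting members, possibly equal, that both lie in the subset.

\begin{Lemma}\label{conc}
Let $(\Omega,\mu)$ be a finite measure space of total mass at most $M$. Let each $\omega\in\Omega$ be assigned $O(1)$ members of a family of independent random variables, and an event $E_\omega$ determined by them. If every variable is assigned to a set of mass $O(M/v)$, then whp $\sum_\omega\mu(\omega)1_{E_\omega}$ is within $Mv^{-1/3}$ of its mean.
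\end{Lemma}
\begin{proof}
The maximal effects $c_j$ of the variables satisfy $c_j=O(M/v)$ and $\sum c_j=O(M)$, so $\sum c_j^2=O(M^2/v)$. The bounded differences inequality gives failure probability $\exp(-\Omega(v^{1/3}))$.
\end{proof}

In Section 2 we construct absorbers, and moves that reduce the number of points missed by a color class. In Section 3 we use them to color the design recursively, and derive the applications. Section 4 lists some open problems.

\section{Constructions}

Fix $t\ge3$, put $k=t+1$, and let $(X,\cB)$ be an $\mathrm S(t,k,v)$ with $v$ large. For $0\le j\le t$, every $j$-set lies in $\lambda_j=\Theta(v^{t-j})$ blocks. Thus $b=\lambda_0$, $D=\lambda_1$ and $\lambda_2=tD/(v-1)$. Put $r=\lambda_{t-1}=(v-t+1)/2$.

For a $(t-1)$-set $Q$, the $r$ pairs $P$ with $P\cup Q\in\cB$ partition $X\setminus Q$. They form the \emph{star} of $Q$. For a $t$-set $Y$, let $Y^*$ be the point completing $Y$ to a block. Then $Y^*$ is an injective function of any one point of $Y$ when the others are fixed. The union of a family $F$ of sets is written $V(F)$.

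Let $h\in\{3,\dots,k+2\}$ satisfy $h\equiv v\pmod k$, so that $\lfloor(v-3)/k\rfloor=(v-h)/k$. Fix $\xi>0$ such that $\zeta=2\xi$ is allowed in Theorem \ref{KKMO}, and put
$$\eta=v^{-1/(50t(k+1)^2)},\qquad \rho=v^{-\varepsilon},\qquad\gamma=\rho^4,\qquad\delta=\rho^{50}.$$
All implied constants, including those in the exponents of $\rho^{O(1)}$ and $\rho^{-O(1)}$, depend only on $t$. The constant $\varepsilon>0$ is chosen last, so small that each such factor is negligible against the fixed powers of $v$ with which it is compared.

Let $G$ be the bipartite graph whose \emph{left} vertices are the pairs and whose \emph{right} vertices are the $(t-1)$-sets, with $P$ adjacent to $Q$ when $P\cup Q\in\cB$. For $t=3$ the sides are two distinct copies of the set of pairs. Left degrees are $\lambda_2$, right degrees are $r$, and each block gives $\binom k2$ edges. For a vertex set $S$, let $\vol(S)$ be the sum of its degrees in $G$, let $\partial(S)$ count the edges leaving it, and let $\partial_{\cS}(S)$ count those that come from blocks in $\cS\subseteq\cB$.

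\begin{Lemma}\label{source}
Let $\cS$ contain each block independently with probability $\gamma$. Then whp
\begin{itemize}
\item[\rm(S1)] every $j$-set with $0\le j\le t-1$ lies in at most $2\gamma\lambda_j$ blocks of $\cS$;
\item[\rm(S2)] $\partial_{\cS}(S)\ge\gamma\,\partial(S)/2-|S|\log^2v$ for every vertex set $S$ of $G$.
\end{itemize}
\end{Lemma}
\begin{proof}
Chernoff's bound gives (S1). The inequality in (S2) is trivial unless $\gamma\,\partial(S)>2|S|\log^2v$, and then it fails with probability $\exp(-\Omega(|S|\log^2v))$. There are at most $v^{ts}$ vertex sets of size $s$.
\end{proof}

For the rest of this section, $\cS$ is a fixed set of blocks satisfying (S1) and (S2).

\subsection{Generic constructions}

Let $R$ be a family of disjoint pairs and let $m\le|R|$. An \emph{$(R,m)$-absorber} is a pair $(A,\cA)$, where $V(R)\subseteq A\subseteq X$ and $\cA$ is a set of blocks inside $A$ of degree at most $100$, with the following property. For every $m$-subset $R'\subseteq R$, some PPC in $\cA$ partitions $A\setminus V(R')$. Note that $|A|\equiv2m\pmod k$.

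\begin{Construction}\label{absorber}
Let $\cX\subseteq\cB$ with $|\cX|\le\gamma^2b$. There is a family $F$ of disjoint pairs, covering all but at most $\rho^3v$ points, with the following property. Whenever $R\subseteq F$ and $m\le\delta v/4\le|R|\le\delta v$, there is an $(R,m)$-absorber with $\cA\subseteq\cS\setminus\cX$ and $|A|\le\rho^{33}v$, such that every point of $A$ lies in a block of $\cS\setminus\cX$.
\end{Construction}

\begin{proof}
Let $G'$ be the spanning subgraph of $G$ given by the blocks of $\cS\setminus\cX$, and put $\phi=\gamma^2$.

(1) \emph{Choice of $F$.} Start with the whole vertex set as one part. Split a part into nonempty sets $S,S'$ whenever fewer than $\phi\min\{\vol(S),\vol(S')\}$ edges of $G'$ join them, and continue as long as possible. A vertex lies on the side of smaller volume $O(\log v)$ times. So $O(\phi b\log v)$ edges of $G'$ join different final parts. Summing (S2) over the parts shows that the number of edges of $G$ joining different parts is at most
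$$\frac2\gamma\,O\big(\phi b\log v+|\cX|+v^{t-1}\log^2v\big)=O(\gamma b\log v).$$
Hence some right vertex has only $O(\gamma v\log v)$ neighbors outside its own part $C$. Let $F$ consist of its neighbors in $C$. These pairs belong to one star, so they are disjoint, and they miss at most $\rho^3v$ points.

(2) \emph{Paths in $C$.} Let $\Gamma=G'[C]$. Since $C$ cannot be split, $\Gamma$ has conductance at least $\phi$. Since no vertex carries half of $\vol(C)$, every vertex $u$ has $\deg_\Gamma(u)\ge\phi\deg_G(u)$. A given point lies in at most one neighbor of a right vertex, and in at most $\lambda_3$ neighbors of a left vertex. Consequently, from any vertex,
\begin{equation}\label{step}
\text{a step of the random walk on $\Gamma$ meets a given set $Z\subseteq X$ with probability }O(|Z|/(\phi v)).
\end{equation}
Put $\ell=\lceil\phi^{-2}\log^2v\rceil$. By Cheeger's inequality \cite[Chapter 13]{LP} and the symmetry of a bipartite spectrum, the eigenvalues of the walk other than $\pm1$ have modulus at most $1-\phi^2/2$. So for $j\ge\ell$, the $j$-step transition probability from any vertex to any vertex $u$ on the appropriate side is
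\begin{equation}\label{mix}
(1+o(1))\deg_\Gamma(u)/e(\Gamma).
\end{equation}

We claim that for any left vertex $P\in C$, right vertex $Q\in C$ and $Z\subseteq X$ with $|Z|\le\rho^{33}v$, there is a path from $P$ to $Q$ in $\Gamma$, of length at most $3\ell+1$, whose interior vertices are pairwise disjoint sets avoiding $Z$.

Let $L\in\{3\ell,3\ell+1\}$ be odd. Consider the walk $u_0=P,u_1,\dots,u_L$ conditioned on $u_L=Q$. By (\ref{mix}) and reversibility, each of the following has density at most $2$:
\begin{itemize}
\item $(u_0,\dots,u_{L-\ell})$, with respect to the unconditioned walk from $P$;
\item $(u_L,\dots,u_\ell)$, with respect to the unconditioned walk from $Q$;
\item $(u_0,\dots,u_\ell)$ and $(u_L,\dots,u_{L-\ell})$ jointly, with respect to two independent such walks.
\end{itemize}
Any two positions occur together in one of these cases. By (\ref{step}), the probability that an interior vertex meets $Z$ or another interior vertex is $O((\ell|Z|+\ell^2)/(\phi v))=o(1)$. This proves the claim.

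(3) \emph{The absorber.} Take the graph of Lemma \ref{template} with $n=|R|$. Identify $n$ vertices of $V_3$ with $R$, let $R_0$ consist of $m$ further vertices of $V_3$, and delete the rest of $V_3$. For each $m$-set $R'\subseteq R$, there is a perfect matching between $V_1$ and $V_2\cup R_0\cup(R\setminus R')$.

Represent the vertices of $V_2\cup R_0$ by distinct pairs of $F\setminus R$. Using (\ref{step}), represent those of $V_1$ by right vertices of $C$, so that all representatives are disjoint. Now replace the edges, one at a time, by paths from (2), where $Z$ is the set of all points used so far. Altogether $O(\delta v\ell)\le\rho^{33}v$ points are used. Let $A$ be the set of these points, and let $\cA$ consist of the blocks given by the edges of the paths.

A path $P,Q_1,P_1,\dots,Q_j,P_j,Q$ supplies two PPCs. The blocks $Q_1\cup P_1,\dots,Q_j\cup P_j$ cover its interior. The blocks $P\cup Q_1,P_1\cup Q_2,\dots,P_j\cup Q$ cover the whole path. Given $R'$, use the second PPC on the paths of the perfect matching, and the first on all other paths. This partitions $A\setminus V(R')$. Finally, every vertex of $C$ has positive degree in $G'$, which gives the last assertion.
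\end{proof}

Now fix any family $F$ of disjoint pairs covering all but at most $\rho^3v$ points. Let $\pi$ be the involution of $X$ that interchanges the two points of each pair of $F$ and fixes the other points. Let $\rho^5v^{-1+1/k+\xi}\le q\le1$. Choose, all independently, a \emph{reserve} $R\subseteq F$ containing each pair with probability $\delta$, and a \emph{pool} $\cP\subseteq\cB\setminus\cS$ containing each block with probability $q$. Whp
\begin{equation}\label{pooldeg}
\text{every $j$-set with $j\le t-1$ lies in at most $2q\lambda_j$ blocks of }\cP.
\end{equation}

A \emph{move from} $W\subseteq X$ is a pair $(\cN,R')$, where $\cN\subseteq\cP$ is a PPC and $R'\subseteq R$, such that
$$V(R')\cap W=\emptyset\qquad\text{and}\qquad W\subseteq V(\cN)\subseteq W\cup V(R').$$
Its \emph{output} is $W'=V(R')\setminus V(\cN)$. Thus a move takes the pairs $R'$ out of an absorber, covers $W$, and leaves $W'$ uncovered instead. Clearly
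\begin{equation}\label{cong}
|W'|\equiv|W|+2|R'|\pmod k.
\end{equation}
A random move from $W$ is \emph{$K$-spread} if, for every point $y$ and block $B$,
$$\Pr(y\in V(R'))\le\frac Kv,\qquad
\Pr(B\in\cN)\le\begin{cases}K/(qv^{t})&\text{if }B\cap W=\emptyset,\\ K/(qv^{t-1})&\text{otherwise.}\end{cases}$$

\begin{Construction}\label{reduce}
There are positive integers $w_0>w_1$, $m_1$ and $C_0$, depending only on $t$, such that the following holds whp, with $K=\rho^{-C_0}$. For every $w_0$-set $W$ there is a $K$-spread random move from $W$ with $|R'|=m_1$ and $|W'|=w_1$.
\end{Construction}

\begin{proof}
The move consists of a bounded number of \emph{steps}. Each step has some input points, and selects some \emph{new points} of $V(F)$ and some blocks. There are two kinds of step.
\begin{itemize}
\item An \emph{expansion} has one input $x$. It selects a block $\{x,u_1,\dots,u_t\}$. The new points are $u_1,\dots,u_t$, and the outputs are $\pi(u_1),\dots,\pi(u_t)$.
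\item For $t\ge4$, a \emph{contraction} has $\alpha=t-1$ inputs, forming a set $Q$. It selects a block $Q\cup\{y,z\}$. The new points are $y,z$, and the $\beta=2$ outputs are $\pi(y),\pi(z)$.

For $t=3$, a contraction has $\alpha=6$ inputs, forming three pairs $Q_1,Q_2,Q_3$. It selects three blocks $Q_j\cup\{y_j,z_j\}$ and the block $\{\pi(y_1),\pi(y_2),\pi(y_3),z_4\}$. The new points are $y_1,y_2,y_3,z_1,\dots,z_4$, and the $\beta=4$ outputs are $\pi(z_1),\dots,\pi(z_4)$.
\end{itemize}
Choose $g$ with $t\beta^g<\alpha^g$, and put $w_0=\alpha^g$ and $w_1=t\beta^g$. Index $W$ by $[\alpha]^g$, where $[n]=\{1,\dots,n\}$. In round $0$, expand every point of $W$; the outputs are indexed by $[\alpha]^g\times[t]$. In round $j=1,\dots,g$, the current points are indexed by $[\beta]^{j-1}\times[\alpha]^{g-j+1}\times[t]$. Contract each $\alpha$-tuple whose indices differ only in coordinate $j$, and number its outputs by $[\beta]$ in that coordinate.

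Let $m_1$ be the total number of new points in this scheme, and prescribe a different label from $[m_1]$ for each. Give every pair of $R$ an independent, uniformly random label from $[m_1]$.

(1) \emph{Counting options.} An \emph{option} for a step is a choice of its new points from distinct pairs of $F$ such that no selected block is in $\cS$. For a contraction we also require that these pairs contain no input. An option is \emph{available} if its pairs lie in $R$ with the prescribed labels, and its blocks lie in $\cP$.

Call a $(t-1)$-set \emph{bad} if more than $r/4$ pairs of its star belong to $F$. There are at most $4|F|\lambda_2/r=O(v^{t-2})$ bad sets. The inputs of a contraction are \emph{bad} if $Q$, or some $Q_j$, is bad. We claim that whp, for all labels and all distinct inputs that are not bad, the number of available options is at least
\begin{equation}\label{options}
\rho^{O(1)}qv^{t-1},\qquad\rho^{O(1)}qv,\qquad\rho^{O(1)}q^4v^3
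\end{equation}
for an expansion, a contraction with $t\ge4$, and a contraction with $t=3$, respectively.

For an expansion at $x$, at most $2\gamma D$ blocks through $x$ lie in $\cS$, at most $\rho^3v\lambda_2$ have another point outside $V(F)$, and at most $|F|\lambda_3$ have two other points forming a pair of $F$. So there are $\Omega(v^{t-1})$ options. Each pair of $F$ occurs in $O(v^{t-2})$ of them, so by Lemma \ref{conc} at least $\rho^{O(1)}v^{t-1}$ have the right labels. These options use distinct blocks, and Chernoff's bound gives (\ref{options}).

If $Q$ is not bad, then at least $r/2$ pairs $\{y,z\}$ of its star have $Q\cup\{y,z\}\notin\cS$, with $y,z$ in distinct pairs of $F$ that contain no input. The same argument now deals with contractions for $t\ge4$.

For $t=3$ this gives at least $r^3$ choices of $(y_1,y_2,y_3)$, and each choice determines the remaining new points. For $O(\gamma v^3)$ choices the last block is in $\cS$, and for at most $\rho^3v^3$ we have $z_4\notin V(F)$. For $O(v^2)$ choices, two new points, or a new point and an input, lie in the same pair of $F$. The last two estimates hold because $z_j$ is injective in $y_j$ for $j\le3$, and $z_4$ is injective in each $y_j$ separately. For the same reason each pair of $F$ occurs in $O(v^2)$ options. By Lemma \ref{conc}, at least $\rho^{O(1)}v^3$ options have the right labels.

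Two such options share their $j$th block ($j\le3$) only if they share $y_j$. They share the last block only if they coincide. The four kinds of block are distinguished by the inputs they contain. Thus $\overline\Delta=O(v^5q^7+v^4q^6+v^3q^4)$, and the exponent in Janson's inequality is at least
$$\rho^{O(1)}\min\{vq,\ v^2q^2,\ v^3q^4\}\ge v^{\xi}.$$
This proves (\ref{options}).

(2) \emph{The random move.} Fix $R$, $\cP$ and the labels so that (\ref{pooldeg}) and (\ref{options}) hold. Run the scheme, letting each step choose an available option uniformly, with its own independent randomness. A contraction with bad or undefined inputs selects nothing and has undefined outputs. The labels ensure that the inputs of a contraction are distinct. They are also \emph{independent}, since in round $j$ points with different $j$th coordinates arise from disjoint sets of earlier steps.

An expansion at $x$ selects a given block with probability at most $\rho^{-O(1)}/(qv^{t-1})$, and only if that block contains $x$. By (\ref{pooldeg}), each of its new points and outputs takes a given value with probability at most $\rho^{-O(1)}/v$.

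Suppose inductively that this last bound holds for the inputs of a contraction. By independence, they form a given $\alpha$-tuple with probability at most $\rho^{-O(1)}v^{-\alpha}$. In particular they are bad with probability at most $\rho^{-O(1)}/v$. Fix a block $B$, and count the combinations of an input tuple and an available option that uses $B$. For $t\ge4$ there are $O(1)$. For $t=3$ there are $O((qv^2)^3)$. Indeed, starting from $B$, the other three blocks can be listed so that each contains a point already determined, and we apply (\ref{pooldeg}). In both cases (\ref{options}) gives
$$\Pr(\text{the contraction selects }B)\le\rho^{-O(1)}/(qv^t).$$
Summing over the at most $2qD$ pool blocks through a point, we see that each new point and output takes a given value with probability at most $\rho^{-O(1)}/v$. This completes the induction over the $g$ rounds.

Let $\cN$ consist of the selected blocks, and $R'$ of the pairs containing the new points. With probability $1-o(1)$, all outputs are defined and $V(R')\cap W=\emptyset$. In that event $(\cN,R')$ is a move from $W$, because the new points lie in distinct pairs and each output is used as an input at most once. Conditioning on the event at most doubles the bounds above.
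\end{proof}

\subsection{Special considerations}

Construction \ref{reduce} stops at a large constant number of points, and controls their distribution only up to the factor $K$. When the pool is not too sparse, we can finish with exactly $h$ points that are almost uniformly distributed.

\begin{Construction}\label{balance}
Let $a\equiv1\pmod{t-1}$ and $C_1$ be positive constants depending only on $t$, and suppose that $q\ge\rho^{C_1}$. Put $m_2=hat+h(at-1)/(t-1)$. Then whp, for every set $W$ of $ha$ points, there is a $\rho^{-O(1)}$-spread random move from $W$ with $|R'|=m_2$ and $|W'|=h$, such that
\begin{equation}\label{uniform}
\Pr(y\in W')\le(1+O(\rho^3))\frac h{\delta v}\qquad\text{for all }y\in V(R).
\end{equation}
\end{Construction}

\begin{proof}
Let $W=\{x_1,\dots,x_{ha}\}$. We first describe an experiment that ignores $R$ and $\cP$. Independently for each $j$, select a uniformly random block through $x_j$, and order its other points randomly as $u_{j1},\dots,u_{jt}$. Form $h$ lists, placing $\pi(u_{js})$ in the list numbered $j+s$ modulo $h$, in a fixed order. Each list has $at\equiv1\pmod{t-1}$ entries.

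In each list, repeatedly take the set $Y$ of the first $t$ entries, select the block $Y\cup\{Y^*\}$, and replace these entries by $\pi(Y^*)$. Continue until one entry remains, and call it the output of the list. If the $t$ entries are not distinct, the later points of that list are undefined. The $m_2$ points $u_{js}$ and $Y^*$ are called \emph{new}.

Fix two lists. Since $h\ge3$ and $t\ge3$, for every $j$ some $u_{js}$ feeds neither of them. Any $t-1$ of the points $u_{j1},\dots,u_{jt}$ form a uniformly random sequence of distinct points of $X\setminus\{x_j\}$. Hence the joint law of all the $u_{js}$ feeding the two lists is at most $1+O(1/v)$ times that of independent uniform points.

Each new point is a function of a nonempty set of the $u_{js}$, its \emph{ancestors}, and is injective in each ancestor where it is defined. Different new points have different sets of ancestors. The $t$ entries of a set $Y$ come from disjoint sets of ancestors. It follows that
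\begin{itemize}
\item[(a)] a new point takes a given value with probability at most $(1+O(1/v))/v$;
\item[(b)] two new points take given values with probability $O(v^{-2})$;
\item[(c)] a block $Y\cup\{Y^*\}$ equals a given block with probability $O(v^{-t})$.
\end{itemize}
For (b), expose last an ancestor belonging to only one of the two points.

Call an outcome \emph{clean} if all new points are defined and lie in distinct pairs of $F$ avoiding $W$, and no selected block is in $\cS$. By (a)--(c) and (S1), the clean outcomes have mass $1-O(\rho^3)$. A clean outcome is a move precisely when its $m_2$ pairs lie in $R$ and its blocks lie in $\cP$. Over the choice of $R$ and $\cP$, this has a probability $\kappa\ge\rho^{O(1)}$ that is the same for all clean outcomes. By (a), each pair and each block occurs in outcomes of total mass $O(1/v)$. Lemma \ref{conc} shows that whp the moves have total mass $(1-O(\rho^3))\kappa$.

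Next fix $y\in V(F)$ and a list, and consider the clean outcomes in which that list has output $y$. They have mass at most $(1+O(1/v))/v$. By (b), each block, and each pair other than $\{y,\pi(y)\}$, occurs in mass $O(v^{-2})$ of them. Apply Lemma \ref{conc} to the indicators of the blocks and of these other pairs. Whp the moves with this output have mass at most
$$(1+O(1/v))\frac{\kappa}{\delta v}+O(v^{-4/3}).$$

Now condition the experiment on producing a move. The two estimates give (\ref{uniform}) after summing over the $h$ lists. A block through $x_j$ is selected for $x_j$ with probability $1/D$ before conditioning. Together with (a) and (c), this shows that the move is $O(1/\kappa)$-spread.
\end{proof}

\section{Existence and applications}

We begin with a reweighting that makes the design exactly regular after a small set of points has been deleted.

\begin{Lemma}\label{weights}
Let $U\subseteq X$ with $|U|\le\rho v$, and put $u=|U|/(v-1)$. There are weights $\omega_U(B)=1+O(u^2)$ on the blocks disjoint from $U$, such that the blocks through each $x\notin U$ have total weight $D(1-tu)$.
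\end{Lemma}

\begin{proof}
For $x,y\notin U$, let $M_{xy}$ count the blocks that contain $x$ and $y$ and avoid $U$. Inclusion--exclusion gives
$$M_{xx}=D-|U|\lambda_2+O(|U|^2\lambda_3)=D(1-tu)+O(u^2D),\qquad M_{xy}=\lambda_2(1+O(u))\quad(x\ne y).$$
Let $M_0=(D-\lambda_2)I+\lambda_2J$, where $J$ is the all-one matrix. In the maximum row sum norm, $\|M-M_0\|=O(uD)$. The formula
$$M_0^{-1}=\frac1{D-\lambda_2}\Big(I-\frac{\lambda_2}{D-\lambda_2+(v-|U|)\lambda_2}J\Big)$$
gives $\|M_0^{-1}\|=O(1/D)$. So $M$ is invertible and $\|M^{-1}\|=O(1/D)$. Solve $(Mz)_x=D(1-tu)-M_{xx}$ for the vector $z$. Then $z_y=O(u^2)$, and we take $\omega_U(B)=1+\sum_{y\in B}z_y$.
\end{proof}

The coloring is built in stages $i=1,\dots,i_*$, where $i_*$ is the largest integer with $\rho^{i_*-1}\ge v^{-1+1/k+\xi}$. Let $p_i=p_1\rho^{i-1}$, normalized by $(1+\gamma)\sum_ip_i=1$, and put
$$q_i=\gamma p_i,\qquad d_i=(1-\gamma)p_iD,\qquad T_0=D,\qquad T_i=\Big\lfloor\sum_{j>i}d_j+\rho^3d_i\Big\rfloor\quad(i\ge1).$$
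Stage $i$ uses its own set of $N_i=T_{i-1}-T_i$ colors. With $e_1=0$, and $e_i=\rho^3d_{i-1}=\rho^2d_i$ for $i\ge2$, we have
\begin{equation}\label{Ni}
N_i=d_i+e_i-\rho^3d_i+O(\gamma d_i).
\end{equation}
The last degree $d_{i_*}$ lies between constant multiples of $v^{t-2+1/k+\xi}$ and $\rho^{-1}v^{t-2+1/k+\xi}$.

Take $w_0,w_1,m_1,K$ from Construction \ref{reduce}, and put $s=\lceil\eta v\rceil$. Stage $i$ is \emph{early} if $\rho^{i-1}\ge\rho/K^2$, and \emph{late} otherwise. In an early stage $q_i\ge\rho^{O(1)}$, so Construction \ref{balance} applies, with a fixed $a\ge w_0$. Each stage has parameters $w,m,n$, defined as follows.
\begin{itemize}
\item In an early stage, $w=ha$ and $m=sm_1+m_2$.
\item In a late stage, $w_0\le w<w_0+k$ with $w\equiv v\pmod k$, and $m=sm_1$.
\item In both cases, $n=w+s(w_0-w_1)$.
\end{itemize}
Then $m,n=O(\eta v)$ and $n\ge\eta v$. Applying (\ref{cong}) to $s$ moves from Construction \ref{reduce}, followed in an early stage by one from Construction \ref{balance}, gives
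\begin{equation}\label{ncong}
n\equiv v-2m\pmod k.
\end{equation}
Finally, put $\tau=v^{-1/(3k)}$.

\begin{Lemma}\label{prepare}
There is a partition of $\cB$ into $\cS$ and sets $\cM_i,\cP_i$ $(1\le i\le i_*)$, and for each color $c$ an $(R_c,m)$-absorber $(A_c,\cA_c)$, with the following properties. The set $\cS$ satisfies {\rm(S1)}, the sets $\cA_c$ are disjoint subsets of $\cS$, and $|A_c|\le\rho^{33}v$. For each stage $i$, writing $\cA^i$ for the union of its sets $\cA_c$:
\begin{itemize}
\item[\rm(P1)] each point lies in $A_c$ for $O(\gamma d_i)$ colors, and in $V(R_c)$ for at most $(1+\rho)\delta N_i$ colors, of stage $i$;
\item[\rm(P2)] $\cP_i\cup\cA^i$ has degree $O(\gamma d_i)$, and $\cM_i\cup\cP_i\cup\cA^i$ has codegree $O(d_i/v)$;
\item[\rm(P3)] for all $U,u$ as in Lemma \ref{weights} and all $x\notin U$, the blocks of $\cM_i$ through $x$ that avoid $U$ have total $\omega_U$-weight $(1\pm\tau)d_i(1-tu)$;
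\item[\rm(P4)] for each color $c$ of stage $i$, the conclusion of Construction \ref{reduce} holds with reserve $R_c$ and pool $\cP_i$; in an early stage, so does that of Construction \ref{balance}.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose $\cS$ as in Lemma \ref{source}. Treat the colors one at a time. For a color $c$ of stage $i$, let $\cX$ consist of
\begin{itemize}
\item the blocks of all earlier absorbers;
\item the blocks through a point that lies in at least $\gamma N_i$ earlier sets $A_{c'}$ of stage $i$;
\item the blocks through a pair that lies in at least $N_i/v$ blocks of earlier absorbers of stage $i$.
\end{itemize}
There are at most $D$ colors, and an absorber has $O(\rho^{33}v)$ points and blocks. So the second item involves $O(\rho^{29}v)$ points, the third involves $O(\rho^{33}v^2)$ pairs, and $|\cX|=O(\rho^{29}b)\le\gamma^2b$.

Take $F_c$ from Construction \ref{absorber}. Form $R_c$ by keeping each pair of $F_c$ independently with probability $\delta$. Whp $\delta v/4\le|R_c|\le\delta v$, and we take the absorber that the construction provides. The definition of $\cX$ gives the first part of (P1) and the bounds on $\cA^i$ in (P2). The second part of (P1) holds whp by Chernoff's bound.

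Independently of the absorbers, assign each block of $\cB\setminus\cS$ to $\cM_i$ with probability $p_i$ or to $\cP_i$ with probability $q_i$. The rest of (P2) holds whp. Overall, $\cM_i$ is a binomial random subset of $\cB$ with probability $(1-\gamma)p_i$. So (P3) fails for a given $U$ and $x$ with probability $\exp(-\Omega(\tau^2d_i))$. Since $\tau^2d_i\ge v^{1+1/(3k)}$, we may sum over all $U$ and $x$.

Lastly, conditional on $\cS$ and on all choices that determine $F_c$, the reserve $R_c$ and the pool $\cP_i$ are independent and distributed as in Section 2. Hence (P4) holds whp.
\end{proof}

Fix these objects, and let $\cL_0=\cS\setminus\bigcup_i\cA^i$. Put
$$H_i=(1+2\rho)hN_i/v\quad\text{for early }i,\qquad H_i=K^2N_i/v+1\quad\text{for late }i.$$
Since $\sum_iN_i\le D$ and $N_i\le2\rho^{i-1}D$, the definition of a late stage gives
\begin{equation}\label{holes}
\sum_iH_i\le(1+O(\rho))hD/v .
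\end{equation}

\begin{Lemma}\label{stage}
For $i=1,\dots,i_*$ in turn, one can partition $\cL_{i-1}\cup\cM_i\cup\cP_i\cup\cA^i$ into $N_i$ PPCs and a remainder $\cL_i\subseteq\cM_i\cup\cP_i\cup\cA^i$, so that each point is missed by at most $H_i$ of these PPCs.
\end{Lemma}

\begin{proof}
Suppose that the earlier stages are complete, and write $d,N,e,q$ for $d_i,N_i,e_i,q_i$. We first show that, for every point $x$,
\begin{equation}\label{regular}
\deg_{\cL_{i-1}}(x)=e+O(\gamma d).
\end{equation}
For $i=1$ this follows from (S1). For $i\ge2$, the $D-T_{i-1}$ earlier colors miss $x$ only $O(v^{t-2})=O(\gamma d)$ times, by (\ref{holes}). So $x$ lies in $T_{i-1}+O(\gamma d)$ uncolored blocks. By (P2), and (P3) with $U=\emptyset$, the number of these reserved for stage $j\ge i$ is $d_j+O(\gamma d_j)$. Subtracting gives (\ref{regular}). Also, $\cL_{i-1}$ has codegree $O(d/(\rho v))=O(\gamma d)$.

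(1) \emph{The old remainder.} Color the blocks of $\cL_{i-1}$ one at a time. For a block $B$, choose uniformly among the colors $c$ of stage $i$ such that $B$ avoids $A_c$ and all earlier blocks of color $c$. By (P1) and (\ref{regular}), there are always at least $N/2$ such colors.

Let $U_c$ be the union of $A_c$ and the blocks that received color $c$, and put $u_c=|U_c|/(v-1)$. As $|\cL_{i-1}|=O(\rho^2dv)$, whp $u_c=O(\rho^2)$ for all $c$. For distinct points $x,y$ we have
\begin{equation}\label{occupied}
|\{c:x\in U_c\}|=e+O(\gamma d),\qquad|\{c:x,y\in U_c\}|=O(\gamma d),
\end{equation}
the second estimate holding whp. The first follows from (P1) and (\ref{regular}). For the second, (P1) and the codegree bound leave only the colors in which $x$ and $y$ lie in different blocks of $\cL_{i-1}$. There are $O(\rho^2d)$ blocks through $x$ or $y$. Each receives a color already seen at the other point with conditional probability $O(\rho^2)$. Since $\rho^4=\gamma$, Chernoff's bound applies. Fix an outcome with these properties.

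(2) \emph{The bulk.} Form a $(k+1)$-uniform hypergraph whose vertices are the blocks of $\cM_i$ and the \emph{positions} $(x,c)$ with $x\notin U_c$. For $B\in\cM_i$ disjoint from $U_c$, include the edge $\{B\}\cup(B\times\{c\})$ independently with probability
$$\frac{\omega_{U_c}(B)}{2(1-tu_c)}=\frac{1+tu_c+O(\gamma)}2 .$$
By (P3), a position has expected degree $(1\pm\tau)d/2$. By (\ref{occupied}) and inclusion--exclusion, a block avoids $U_c$ for at most $N-ke+O(\gamma d)$ colors. Also $\sum_cu_c=e+O(\gamma d)$. Using $k-t=1$ and (\ref{Ni}), the expected degree of a block is at most
$$\tfrac12\big(N-ke+te+O(\gamma d)\big)=\tfrac12\big(d-\rho^3d+O(\gamma d)\big)<d/2 .$$
We may therefore fix an outcome in which all degrees are at most $\Delta=(1+2\tau)d/2$, and all positions have degree at least $(1-4\tau)\Delta$. The codegree is $O(d/v)\le\Delta^{1-1/t}$.

Apply Theorem \ref{EGJ} with $\kappa=1/t$. The test sets are the edges of each color $c$, and, for each point $x$, the edges containing a position $(x,\cdot)$. Each has size $\Omega(\Delta v)\ge\Delta^{1+1/t}$. The resulting matching colors some blocks of $\cM_i$, and every color class remains a PPC. Let $W_c$ be the set of points outside $U_c$ that color $c$ still misses. Since $\Delta^{-\kappa'}+4\tau\le\eta$, we have $|W_c|\le\eta v$, and each point lies in at most $\eta N$ of the sets $W_c$.

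By (\ref{ncong}), $|W_c|\equiv v-|A_c|\equiv v-2m\equiv n\pmod k$. Independently for each $c$, uncolor a uniformly random set of $(n-|W_c|)/k$ of its $\Omega(v)$ blocks from $\cM_i$, and add their points to $W_c$. Now $|W_c|=n$. By Chernoff's bound, we may assume that each point lies in $O(\eta N)$ of the sets $W_c$.

(3) \emph{The moves.} Treat the colors one at a time. For color $c$, start with $W_c$ as a queue. Repeat $s$ times the following operation: apply a move from Construction \ref{reduce} to the first $w_0$ points of the queue, give its blocks color $c$, and replace these points by its output at the end of the queue. This leaves $w$ points. All of them are outputs of moves, because $sw_0\ge n$. In an early stage, apply one more move, from Construction \ref{balance}, to these $w$ points.

We say that the pairs of a move are \emph{removed} for color $c$. A point is \emph{busy} if it lies in removed pairs for at least $\sqrt\eta N$ colors of this stage. In a late stage, a point is \emph{full} if at least $K^2N/v$ completed colors of this stage miss it. A move is \emph{acceptable} if its blocks are uncolored, and its pairs contain no busy point, no full point, and no point already removed for color $c$.

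Suppose that all moves so far were acceptable. Then there are $O(\sqrt\eta v)$ busy or already removed points, and $O(\eta vN)$ colored blocks of $\cP_i$. A point $x$ lies in $O(\sqrt\eta N)$ of these blocks, since a pool block of color $c'$ can contain $x$ only if $x\in W_{c'}$ or $x$ was removed for $c'$. We have $N=O(qv^{t-1}/\gamma)$. So a $\rho^{-O(1)}$-spread move meets one of these obstacles with probability at most
$$\rho^{-O(1)}\Big(\sqrt\eta+\frac{\eta vN}{qv^t}+\frac{\sqrt\eta N}{qv^{t-1}}\Big)\le\rho^{-O(1)}\sqrt\eta\le\rho^3 .$$
In a late stage there are also $O(v/K^2)$ full points, which a $K$-spread move meets with probability $O(1/K)=o(1)$. By (P4), an acceptable move thus always exists. We choose each move from its distribution conditioned on acceptability.

(4) \emph{Absorption.} Exactly $m$ pairs have now been removed from $R_c$. Give color $c$ to a PPC in $\cA_c$ that partitions the rest of $A_c$. The blocks of color $c$ form a PPC, which misses precisely the points left in the queue.

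In a late stage, those points were not full when they were selected. So no point is missed more than $H_i$ times.

In an early stage, (\ref{uniform}) and the estimate in (3) show that, given all previous choices, color $c$ misses $y$ with probability at most $(1+O(\rho^3))h/(\delta v)$. This probability is $0$ unless $y\in V(R_c)$. By (P1), these bounds sum over $c$ to at most $(1+\rho+O(\rho^3))hN/v$. Since $N/v\ge\rho^{O(1)}v$, Chernoff's bound shows that whp no point is missed more than $H_i$ times.

All of $\cL_{i-1}$ was colored in (1). Let $\cL_i$ consist of the uncolored blocks of $\cM_i\cup\cP_i\cup\cA^i$.
\end{proof}

\begin{Theorem}\label{main}
For every $t\ge3$ there is $\varepsilon>0$ such that every $\mathrm S(t,t+1,v)$ $\cD$ with $b$ blocks satisfies
$$\frac b{\lfloor v/(t+1)\rfloor}\ \le\ \chi'(\cD)\ \le\ \frac b{\lfloor(v-3)/(t+1)\rfloor}+O(v^{t-2-\varepsilon})$$
as $v\to\infty$, where the implied constant depends only on $t$.
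\end{Theorem}

\begin{proof}
The lower bound is (\ref{lower}). Lemma \ref{stage} colors all blocks outside $\cL_{i_*}$ with $D-T_{i_*}$ colors. Counting the blocks through a point shows that $\cL_{i_*}$ has degree at most
$$\Delta=T_{i_*}+\sum_iH_i=\Theta(\rho^3d_{i_*}).$$
By (P2), its codegree is at most some $C=\Theta(d_{i_*}/v)$, so $\Delta/C=\Theta(\rho^3v)$. Theorem \ref{KKMO} colors $\cL_{i_*}$ with at most
$$\Delta+\rho^{-O(1)}v^{t-2+1/k+\xi}\,v^{-1/k-2\xi}=\Delta+O(\rho v^{t-2})$$
colors. By (\ref{holes}), the total number of colors is at most $D+hD/v+O(\rho v^{t-2})$. Finally,
$$D+\frac{hD}v\le\frac{Dv}{v-h}=\frac b{\lfloor(v-3)/k\rfloor}.\qedhere$$
\end{proof}

\begin{Corollary}\label{sqs}
There is $\varepsilon>0$ such that every $\mathrm{SQS}(v)$ $\cD$ satisfies
$$\frac{(v-1)(v-2)}6\le\chi'(\cD)\le\frac{v^2+v}6+O(v^{1-\varepsilon})\qquad\text{if }v\equiv0\pmod4,$$
$$\frac{v(v-1)}6\le\chi'(\cD)\le\frac{v^2+3v}6+O(v^{1-\varepsilon})\qquad\text{if }v\equiv2\pmod4 .$$
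In particular, $\chi'(\cD)\le\chi'_{3,4}(v)+2v/3+o(v)$.
\end{Corollary}
\begin{proof}
Put $t=3$ and $b=v(v-1)(v-2)/24$ in Theorem \ref{main}.
\end{proof}

\begin{Corollary}\label{apps}
Let $t\ge3$, and let $\cD$ be any $\mathrm S(t,t+1,v)$.
\begin{itemize}
\item[\rm(1)] $\chi'(\cD)=(1+O(1/v))D$.
\item[\rm(2)] If $v\equiv j\pmod{t+1}$ with $3\le j\le t$, then $\chi'(\cD)=D+jD/v+O(v^{t-2-\varepsilon})$ for some $\varepsilon=\varepsilon(t)>0$.
\item[\rm(3)] If $t\ge4$, then the derived design of $\cD$ at every point has chromatic index at most $\chi'_{t-1,t}(v-1)+O(v^{t-3})$.
\end{itemize}
\end{Corollary}
\begin{proof}
Both bounds in Theorem \ref{main} are $(1+O(1/v))D$, which gives (1). In case (2) both floors equal $(v-j)/(t+1)$. For (3), apply (1) to the derived design and use (\ref{lower}).
\end{proof}

By (\ref{lower}), the error $O(1/v)$ in (1) has the right order whenever $t+1$ does not divide $v$. Case (2) occurs infinitely often for every $t\ge4$. Indeed, the orders $v\equiv t-1\pmod{(t+1)!}$ satisfy the divisibility conditions, so systems of all large such orders exist by \cite{Kee}.

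\section{Summary and open problems}

We showed that every Steiner system of strength $t\ge3$ and block size $t+1$ is minimum colorable up to a factor $1+O(1/v)$. The second-order term is determined for all but three residue classes of $v$ modulo $t+1$. We have not determined the chromatic index exactly. The proof also uses $t\ge3$, already in (\ref{step}), so it says nothing about triple systems, including the derived designs studied in \cite{TZ}. The following problems remain.

\begin{itemize}
\item[(1)] Can $v-3$ be replaced by $v$ in Theorem \ref{main}? Construction \ref{balance} needs three outputs, so that the entries of any two lists are almost independent. A positive answer would imply that every large $\mathrm{SQS}(v)$ with $4\mid v$ has a parallel class.
\item[(2)] In the setting of Corollary \ref{apps}(2), does every large system have chromatic index exactly $\lceil b/\lfloor v/(t+1)\rfloor\rceil$?
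\item[(3)] For which block sizes $k>t+1$ does every $\mathrm S(t,k,v)$ satisfy $\chi'=(1+O(1/v))D$?
\item[(4)] Adapt the constructions to transversal designs of strength $t\ge3$ and block size $t+1$. This would prove the corresponding case of Kelly's conjecture.
\end{itemize}

\end{document}
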